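# The Statistical and Computational Limits of Sup-norm Tensor Denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing sup-norm guarantees for low rank tensor denoising assume that all nonzero singular values of the unfoldings are large. We remove this assumption and determine what is then achievable. Consider tensors of order $m\ge3$ and side $d$ whose singular subspaces have row norms at most $\alpha$. With no condition on signal strength, eigengaps or condition number, the minimax sup-norm error at noise level $\sigma$ is of exact order
$$\sigma\min\{\sqrt d\,\alpha^m,\sqrt{\log d}\}+\sigma\alpha^{m-1}\sqrt{\log d}.$$
For $\alpha\le d^{-1/4}$, a polynomial time estimator attains $\sigma d^{m/4}\alpha^m$. Under the hypergraphic planted clique hypothesis, this exponent cannot be improved. Consequently, incoherent tensors can be denoised entry-wise up to rank $d^{1-1/m}$, but in polynomial time only up to rank $\sqrt d$, whatever the order. The upper bounds allow heteroskedastic sub-Gaussian noise and require no knowledge of the ranks or of $\alpha$. They follow from a reduction of entry-wise estimation to approximation in the spectral norm.

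## 1. Introduction

When a noisy multi-way array is denoised, the quantities of interest are often its individual entries. Bounds in the Frobenius norm do not control the worst entry, so one needs bounds in the sup-norm. We study the model
$$\mathbf Y=\mathbf A+\mathbf Z\in\mathbb R^{d\times\cdots\times d},\tag{1.1}$$
where $\mathbf A$ has order $m\ge 3$ and low multilinear ranks, and $\mathbf Z$ has independent centered entries of size at most $\sigma$.

The usual approach estimates the singular subspaces by the higher order singular value decomposition (HOSVD) of De Lathauwer et al. (2000), and then projects. For $m=3$, the subspaces can be estimated once the smallest nonzero singular value of the unfoldings exceeds a multiple of $\sigma\sqrt d$. Efficient algorithms need $\sigma d^{3/4}$ (Richard and Montanari, 2014; Zhang and Xia, 2018).

Xia and Zhou (2019) began the sup-norm analysis of this problem. They proved delocalization of the HOSVD singular vectors and deduced an entry-wise denoising bound. Their bound assumes eigengaps of order at least $\sigma d^{3/4}$ between all singular values, and it depends on a condition number. Later work obtained row-wise bounds and entry-wise inference for power iterations, and allowed heteroskedastic noise (Cai et al., 2021; Xia et al., 2022; Agterberg and Zhang, 2022, 2024). Zhou and Chen (2025) removed the condition number from subspace estimation. All these results keep a lower bound on the smallest nonzero singular value.

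That lower bound cannot be checked, because a sufficiently weak component is indistinguishable from no component. It is also not needed to make sense of the problem: the entries of $\mathbf A$ are well defined even when its subspaces cannot be estimated. We therefore ask how accurately the entries of an arbitrary low rank tensor can be estimated, both in principle and in polynomial time.

To describe the answer, let $m=3$. Suppose the ranks are at most $r\ge\log d$, and the rows of the singular vector matrices have squared norm at most $\mu r/d$, where $\mu\ge4$. The optimal sup-norm errors are
$$\sigma\,\frac{(\mu r)^{3/2}}{d}\quad\text{for all estimators},\qquad \sigma\,\frac{(\mu r)^{3/2}}{d^{3/4}}\quad\text{in polynomial time},\tag{1.2}$$
as long as these are below $\sigma$. The first rate is sharp up to a constant. The second is conditionally sharp up to a factor $d^{\varepsilon}$. Thus entry-wise denoising is possible up to rank $d^{2/3}$, while efficient denoising stops at rank $d^{1/2}$. To our knowledge, neither rate was known.

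For comparison, at bounded coherence and at the weakest signal that they allow, Xia and Zhou (2019, Theorem 3) obtain $\sigma r^3d^{-3/4}\log^{3/2}d$. We obtain $\sigma r^{3/2}d^{-3/4}$ with no assumption on the signal.

Our method avoids singular vector perturbation. To estimate an entry, we delete the $m$ slices through it and denoise the rest in the spectral norm. We then regress each deleted slice on the parallel ones. The regression coefficients may be far from the true ones, but their fitted values are accurate, and this is enough.

Expressing one slice through the others is an idea from principal component regression and synthetic interventions (Agarwal et al., 2020, 2021), and from cross approximation (Zhang, 2019). Our efficient estimator uses an off-diagonal block of a Gram matrix, a variant of diagonal deletion (Florescu and Perkins, 2016; Cai et al., 2021). The hardness proof follows the reductions of Ma and Wu (2015), Zhang and Xia (2018) and Luo and Zhang (2022), with an added rotation that controls the coherence.

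Two limitations should be stated. The computational lower bound is conditional. Also, our rates are worst-case over all signal strengths; when all components are known to be strong, the bounds cited above can be smaller.

Section 2 fixes notation. Section 3 presents the estimators and the main theorems, and Section 4 gives two applications. All proofs are in Section 5.

## 2. Preliminaries on Tensors and HOSVD

### 2.1 Notations

The order $m\ge3$ is fixed. Constants $C,c,d_0$ depend only on $m$, and we assume $d\ge d_0$.

We view a tensor $\mathbf T$ as a multilinear form $\mathbf T(\mathbf x_1,\dots,\mathbf x_m)$. Its spectral norm $\|\mathbf T\|$ is the maximum of this form over unit vectors. We write $\|\mathbf T\|_F$ and $\|\mathbf T\|_\infty$ for the Frobenius and sup norms. Further:

- $\mathcal M_k(\mathbf T)\in\mathbb R^{d\times d^{m-1}}$ is the mode-$k$ unfolding.
- $\mathbf T\times_k\mathbf P$ applies the matrix $\mathbf P$ to mode $k$.
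- $\mathbf T[\mathbf x]_k$ is the tensor of order $m-1$ obtained by contracting mode $k$ with $\mathbf x$.

All projectors are orthogonal. Algorithms use real arithmetic, with the matrix SVD and Gaussian sampling as basic operations.

In the upper bounds, the entries of $\mathbf Z$ are independent and satisfy $\mathbb Ee^{sZ}\le e^{s^2\sigma^2/2}$ for all real $s$. Their laws may differ, and only $\sigma$ is known. In the lower bounds, they are i.i.d. $\mathcal N(0,\sigma^2)$.

### 2.2 HOSVD and Leverage

Let $\mathbf U_k\in\mathbb R^{d\times r_k}$ contain the left singular vectors of $\mathcal M_k(\mathbf A)$ with nonzero singular value, and let $r=\max_kr_k$. The leverage of index $i$ in mode $k$ is measured by
$$\ell_k(i)=\|\mathbf U_k^\top\mathbf e_i\|.$$
We study the classes
$$\mathcal A(\alpha)=\{\mathbf A:\ \ell_k(i)\le\alpha\text{ for all }k,i\}.$$
Since $\sum_i\ell_k(i)^2=r_k$, every tensor in $\mathcal A(\alpha)$ has $r\le\alpha^2d$. Its nonzero singular values are unrestricted.

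## 3. Main Results

### 3.1 Regression of Slices

Fix an index $\mathbf i=(i_1,\dots,i_m)$ and a confidence parameter $t\in[1,d]$. Let $\mathbf D_k=\mathbf I-\mathbf e_{i_k}\mathbf e_{i_k}^\top$, and set
$$\mathbf X=\mathbf Y\times_1\mathbf D_1\cdots\times_m\mathbf D_m,\qquad \mathbf Y_k=\mathbf Y[\mathbf e_{i_k}]_k\times_{j\ne k}\mathbf D_j .$$
Thus $\mathbf X$ is the data with the slices through $\mathbf i$ set to zero. The tensor $\mathbf Y_k$ is the $k$-th of these slices, with its intersections with the others set to zero. The two involve disjoint entries of $\mathbf Y$.

**Algorithm 1.** The inputs are projectors $\mathbf P_1,\dots,\mathbf P_m$ computed from $\mathbf X$, numbers $\eta>0$ and $\xi\ge0$, and a norm $|\cdot|$ on tensors of order $m-1$, either spectral or Frobenius.

1. Put $\mathbf S=\mathbf X\times_1\mathbf P_1\cdots\times_m\mathbf P_m$ and $\mathbf S_k=\mathbf Y_k\times_{j\ne k}\mathbf P_j$.
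2. For each $k$, find the smallest $b\ge0$ such that
$$\min_{\|\mathbf a\|\le b}\big|\mathbf S_k-\mathbf S[\mathbf a]_k\big|\le\eta b+\xi.$$
Let $\hat{\mathbf a}_k$ be the minimizer of least norm for this $b$.
3. Output $\hat A(\mathbf i)=\mathbf S(\hat{\mathbf a}_1,\dots,\hat{\mathbf a}_m)$.

The smallest $b$ exists because the left side in step 2 is continuous and nonincreasing in $b$.

We use two choices of inputs. Let $C_0$ be the constant in Lemma 1 below, and set
$$\zeta=C_0\sigma\sqrt{2d},\qquad \tau=2C_0^2\sigma^2d^{m/2},\qquad \delta=3\sqrt\tau+6\zeta.$$
In both choices, $\rho=\max_k\operatorname{rank}\mathbf P_k$.

**Spectral norm estimator.** Let $\mathbf Q_k$ minimize $\operatorname{tr}\mathbf Q$ subject to
$$0\preceq\mathbf Q\preceq\mathbf I,\qquad \|\mathbf X\times_k(\mathbf I-\mathbf Q)\|\le\zeta,$$
with ties broken by least Frobenius norm. Let $\mathbf P_k$ project onto the eigenvectors of $\mathbf Q_k$ with eigenvalue at least $1/2$. Run Algorithm 1 with the spectral norm and
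$$\eta=(3m+1)\zeta,\qquad \xi=C_0\sigma\sqrt{\rho+t}.$$

**Split HOSVD estimator.** Divide $[d]$ into sets $I$ and $J$ by independent fair coins. Let $\mathbf M_I$ and $\mathbf M_J$ be the corresponding row blocks of $\mathcal M_k(\mathbf X)$, and put $\mathbf H=\mathbf M_I\mathbf M_J^\top$. Let $\mathbf P_I$ and $\mathbf P_J$ project onto the left and right singular vectors of $\mathbf H$ with singular value above $\tau$. Set $\mathbf P_k=\mathbf P_I\oplus\mathbf P_J$. Run Algorithm 1 with the Frobenius norm and
$$\eta=m\delta+(2\sqrt d)^{(m-2)/2}\zeta,\qquad \xi=C_0\sigma\sqrt{\rho^{m-1}+t}.$$

The second estimator runs in polynomial time. With the Frobenius norm, step 2 is a ridge regression with a one-dimensional search.

### 3.2 Entry-wise Deviation Bounds

Write $\ell_k=\ell_k(i_k)$. The first theorem applies to every tensor.

**Theorem 1.** *Let $\mathbf A$ be arbitrary, and suppose $\ell_k\le1/2$ for all $k$. With probability at least $1-(m+1)e^{-t}$, the spectral norm estimator satisfies*
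$$|\hat A(\mathbf i)-A(\mathbf i)|\le C\sigma\Big(\sqrt d\prod_{k}\ell_k+\sqrt{r+t}\,\sum_k\prod_{j\ne k}\ell_j\Big).$$

**Theorem 2.** *Let $\mathbf A\in\mathcal A(d^{-1/4})$. With probability at least $1-Ce^{-t}-Cde^{-\sqrt d/36}$, the split HOSVD estimator satisfies*
$$|\hat A(\mathbf i)-A(\mathbf i)|\le C\sigma\Big(d^{m/4}\prod_{k}\ell_k+\sqrt{r^{m-1}+t}\,\sum_k\prod_{j\ne k}\ell_j\Big).$$

In each bound, the first term is a detection threshold multiplied by the leverages of the entry. It is the price of components too weak to be found. The second term is the noise in the deleted slices.

**Remark 1.** Theorem 1 needs no global incoherence. For any $\gamma\in(0,1)$, all but $\gamma d$ indices in each mode have $\ell_k(i)^2\le r/(\gamma d)$. Hence every tensor with $r\le\gamma d/4$ has a sub-box of side at least $(1-\gamma)d$ on which Theorem 1 applies with $\ell_k\le\sqrt{r/(\gamma d)}$.

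### 3.3 Minimax Rate and Computational Limit

Define
$$\psi(\alpha)=\min\{\sqrt d\,\alpha^m,\sqrt{\log d}\}+\alpha^{m-1}\sqrt{\log d}.$$

**Theorem 3.** *Let $2/\sqrt d\le\alpha\le1$.*

*(a) There is an estimator with $\|\hat{\mathbf A}-\mathbf A\|_\infty\le C\sigma\psi(\alpha)$ with probability at least $1-1/d$, for every $\mathbf A\in\mathcal A(\alpha)$.*

*(b) For every estimator there is a tensor $\mathbf A\in\mathcal A(\alpha)$ of rank at most one such that $\|\hat{\mathbf A}-\mathbf A\|_\infty\ge c\sigma\psi(\alpha)$ with probability at least $3/8$.*

For the computational lower bound we use the following hypothesis, studied by Zhang and Xia (2018) and Luo and Zhang (2022).

**Hypothesis HPC.** Let $G$ be the random $m$-uniform hypergraph on $N$ vertices with edge probability $1/2$. Let $G'$ be obtained by planting a clique on $\lfloor N^{1/2-\theta}\rfloor$ uniformly random vertices. For each fixed $\theta\in(0,1/2)$, no randomized polynomial time test distinguishes $G$ from $G'$ with both error probabilities tending to zero.

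**Theorem 4.** *(a) Let $d^{-1/2}\le\alpha\le d^{-1/4}$ and $\mathbf A\in\mathcal A(\alpha)$. With probability at least $1-1/d$, the split HOSVD estimator with $t=(m+2)\log d$ satisfies*
$$\|\hat{\mathbf A}-\mathbf A\|_\infty\le C\sigma d^{m/4}\alpha^m.$$

*(b) Assume HPC. Fix $a\in[0,1/2)$ and $\varepsilon>0$, and let $\alpha=d^{-a}$. No randomized polynomial time estimator satisfies*
$$\|\hat{\mathbf A}-\mathbf A\|_\infty\le\sigma d^{-\varepsilon}\min\{1,d^{m/4}\alpha^m\}$$
*with probability tending to one uniformly over the tensors in $\mathcal A(\alpha)$ of rank at most one.*

For $\alpha>d^{-1/4}$, the raw data already have error $O(\sigma\sqrt{\log d})$. So under HPC, Theorem 4 determines the polynomial time exponent for every $a\in[0,1/2)$.

## 4. Applications

### 4.1 Incoherent Tensors of Growing Rank

Consider tensors with ranks at most $r$ and $\ell_k(i)^2\le\mu r/d$, where $\mu\ge4$. This class lies in $\mathcal A(\alpha)$ for $\alpha^2=\mu r/d$. It also contains all tensors used in our lower bounds for that $\alpha$. Substituting this $\alpha$ into Theorems 3 and 4 gives (1.2) and the following statement.

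**Corollary 1.** *Fix $\mu\ge4$ and $\beta\in(0,1)$, and let $r=\lceil d^\beta\rceil$. Call an estimator accurate if, for some $\varepsilon>0$, its sup-norm error is at most $\sigma d^{-\varepsilon}$ with probability tending to one, uniformly over this class.*

*An accurate estimator exists if and only if $\beta<1-1/m$. Under HPC, an accurate polynomial time estimator exists if and only if $\beta<1/2$.*

**Remark 2.** The lower bounds persist when incoherence is measured relative to the actual rank. Place the hard instance on half of the coordinates in each mode. On the other half, place a known tensor $\sum_{l<r}\mathbf h_l^{\otimes m}$, where the $\mathbf h_l$ are orthonormal discrete cosine vectors.

The sum has ranks $r-1$ or $r$. The added indices have squared leverage at most $4r/d$, and the added observations can be simulated. Thus a single weak component among many incoherent ones suffices to force the rates above.

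### 4.2 Sub-tensor Localization

Xia and Zhou (2019) locate the support of a rank one block signal whose height is comparable to the noise, once its side is much larger than $\sqrt d$. The same threshold holds for any number of blocks, with arbitrary overlaps and signs.

**Corollary 2.** *Suppose that, in each mode, every slice of $\mathbf A$ belongs to a group of at least $K\ge\sqrt d$ identical slices. With probability at least $1-1/d$, the split HOSVD estimator satisfies*
$$\|\hat{\mathbf A}-\mathbf A\|_\infty\le C\sigma(d/K^2)^{m/4}.$$
*If the entries of $\mathbf A$ lie in $h\mathbb Z$ with $h>2C\sigma(d/K^2)^{m/4}$, rounding recovers $\mathbf A$ exactly.*

Indeed, identical slices give identical rows of $\mathbf U_k$. Since $\mathbf U_k^\top\mathbf U_k=\mathbf I$, a row repeated $K$ times has squared norm at most $1/K$. Now apply Theorem 4(a) with $\alpha=K^{-1/2}$.

In particular, for $h\asymp\sigma$, groups of size $C\sqrt d$ suffice. No logarithmic factor is lost, and the tensor of block means is otherwise unrestricted.

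## 5. Proofs

We use one standard fact about the noise (cf. Tomioka and Suzuki, 2014).

**Lemma 1.** *There is a constant $C_0$ with the following property. Let $\mathbf W$ be a tensor of order $q\le m$ and any dimensions, with independent entries satisfying the sub-Gaussian condition of Section 2.1. Let $\mathbf Q_1,\dots,\mathbf Q_q$ be deterministic projectors of rank at most $\rho$. For $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|\mathbf W\times_1\mathbf Q_1\cdots\times_q\mathbf Q_q\|\le C_0\sigma\sqrt{\rho+t}.$$

*Proof.* Take a $1/(2q)$-net of the unit sphere in the range of each projector, of size at most $(1+4q)^\rho$. The norm is at most twice the maximum of $|\mathbf W(\mathbf x_1,\dots,\mathbf x_q)|$ over the nets. Each such value exceeds $u$ with probability at most $2e^{-u^2/(2\sigma^2)}$. A union bound finishes the proof. ∎

Fix $\mathbf i$. Write $\mathbf X=\mathbf B+\mathbf N$ for the signal and noise parts of $\mathbf X$, and let $\mathbf Z_k$ be the noise part of $\mathbf Y_k$. Each $\mathbf Z_k$ is independent of $\mathbf X$. By Lemma 1 and $t\le d$,
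$$\mathbb P(\|\mathbf N\|\le\zeta)\ge1-e^{-t}.\tag{5.1}$$

### 5.1 The Deterministic Reduction

**Lemma 2.** *If $\ell_k\le1/2$ for all $k$, there are vectors $\mathbf a_k$ with $\|\mathbf a_k\|\le2\ell_k$ such that*
$$A(\mathbf i)=\mathbf B(\mathbf a_1,\dots,\mathbf a_m),\qquad \mathbf Y_k=\mathbf B[\mathbf a_k]_k+\mathbf Z_k.$$

*Proof.* Define
$$\mathbf a_k=\frac{\mathbf U_k\mathbf U_k^\top\mathbf e_{i_k}-\ell_k^2\mathbf e_{i_k}}{1-\ell_k^2}.$$
Direct computation gives
$$\mathbf D_k\mathbf a_k=\mathbf a_k,\qquad \mathbf U_k^\top\mathbf a_k=\mathbf U_k^\top\mathbf e_{i_k},\qquad \|\mathbf a_k\|^2=\frac{\ell_k^2}{1-\ell_k^2}.$$
The form $\mathbf A$ depends on its $k$-th argument $\mathbf x$ only through $\mathbf U_k^\top\mathbf x$. Hence $\mathbf e_{i_k}$ may be replaced by $\mathbf a_k$ in that argument, which gives both identities. ∎

**Lemma 3.** *Suppose that*
$$\|\mathbf S-\mathbf B\|\le\eta,\qquad \big|\mathbf S_k-\mathbf S[\mathbf a_k]_k\big|\le\eta\|\mathbf a_k\|+\xi\quad\text{for all }k.\tag{5.2}$$
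*Then Algorithm 1 satisfies*
$$|\hat A(\mathbf i)-A(\mathbf i)|\le(2m+1)\eta\prod_k\|\mathbf a_k\|+2\xi\sum_k\prod_{j\ne k}\|\mathbf a_j\|.$$

*Proof.* By (5.2), the radius $b=\|\mathbf a_k\|$ is admissible in step 2. Therefore $\|\hat{\mathbf a}_k\|\le\|\mathbf a_k\|$, and the residual of $\hat{\mathbf a}_k$ is at most $\eta\|\mathbf a_k\|+\xi$. The norm $|\cdot|$ dominates the spectral norm, so the triangle inequality gives
$$\|\mathbf S[\hat{\mathbf a}_k-\mathbf a_k]_k\|\le2\eta\|\mathbf a_k\|+2\xi.$$
By Lemma 2 and multilinearity,
$$\hat A(\mathbf i)-A(\mathbf i)=(\mathbf S-\mathbf B)(\mathbf a_1,\dots,\mathbf a_m)+\sum_k\mathbf S(\hat{\mathbf a}_1,\dots,\hat{\mathbf a}_{k-1},\hat{\mathbf a}_k-\mathbf a_k,\mathbf a_{k+1},\dots,\mathbf a_m).$$
The first term is at most $\eta\prod_k\|\mathbf a_k\|$ in absolute value. The $k$-th summand is at most $(2\eta\|\mathbf a_k\|+2\xi)\prod_{j\ne k}\|\mathbf a_j\|$. ∎

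We verify (5.2) through two relations. Inserting the projectors one at a time gives
$$\|\mathbf S-\mathbf B\|\le\|\mathbf N\|+\sum_k\|\mathbf B\times_k(\mathbf I-\mathbf P_k)\|.\tag{5.3}$$
Lemma 2 gives
$$\mathbf S_k-\mathbf S[\mathbf a_k]_k=\Big(\mathbf B[(\mathbf I-\mathbf P_k)\mathbf a_k]_k-\mathbf N[\mathbf P_k\mathbf a_k]_k+\mathbf Z_k\Big)\times_{j\ne k}\mathbf P_j.\tag{5.4}$$

### 5.2 Proof of Theorem 1

Work on the event in (5.1). The projector onto the column space of $\mathcal M_k(\mathbf B)$ has rank at most $r$. It is feasible in the program defining $\mathbf Q_k$, since its complement annihilates $\mathbf B$. Hence $\operatorname{tr}\mathbf Q_k\le r$, and so $\rho\le2r$.

On the range of $\mathbf I-\mathbf P_k$, the eigenvalues of $\mathbf I-\mathbf Q_k$ exceed $1/2$. Thus $\mathbf I-\mathbf P_k=\mathbf R(\mathbf I-\mathbf Q_k)$ for a matrix $\mathbf R$ with $\|\mathbf R\|\le2$. It follows that
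$$\|\mathbf B\times_k(\mathbf I-\mathbf P_k)\|\le\|\mathbf X\times_k(\mathbf I-\mathbf P_k)\|+\|\mathbf N\|\le3\zeta.$$
By (5.3), $\|\mathbf S-\mathbf B\|\le(3m+1)\zeta=\eta$.

The first two terms in (5.4) have total spectral norm at most $4\zeta\|\mathbf a_k\|\le\eta\|\mathbf a_k\|$. Conditionally on $\mathbf X$, the projectors are fixed and $\mathbf Z_k$ keeps its law. By Lemma 1, the third term has norm at most $\xi$, except with probability $e^{-t}$.

Hence (5.2) holds with probability at least $1-(m+1)e^{-t}$. Now apply Lemma 3, using $\|\mathbf a_k\|\le2\ell_k$ and $\rho\le2r$. ∎

### 5.3 Proof of Theorem 2

The main step is a bound on the part of the signal that the projectors miss. It holds however large or small the singular values are.

**Lemma 4.** *Let $\mathbf A\in\mathcal A(d^{-1/4})$ and fix $k$. With probability at least $1-3e^{-t}-2de^{-\sqrt d/36}$, the split HOSVD projector satisfies*
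$$\operatorname{rank}\mathbf P_k\le2r,\qquad \|(\mathbf I-\mathbf P_k)\mathcal M_k(\mathbf B)\|\le\delta.$$

*Proof.* Put $\mathbf L=\mathcal M_k(\mathbf B)$ and $\mathbf E=\mathcal M_k(\mathbf N)$. Subscripts $I,J$ denote row blocks.

*Step 1: the two halves of the signal are comparable.* We use the matrix Chernoff inequality (Tropp, 2012). It states that if $\mathbf G_j$ are independent positive semidefinite $n\times n$ matrices with $\|\mathbf G_j\|\le R$ and $\sum_j\mathbb E\mathbf G_j=\nu\mathbf I$, then for $s\in[0,1]$,
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_j\mathbf G_j\Big)\le(1-s)\nu\Big)\le ne^{-s^2\nu/(2R)}.$$
Apply it to the outer products of the selected rows of $\mathbf U_k$, with $\nu=1/2$, $s=1/3$ and $R=d^{-1/2}$. Except with probability $2de^{-\sqrt d/36}$, the Gram matrices of the rows in $I$ and in $J$ both have least eigenvalue at least $1/3$.

Deleting row $i_k$ lowers these eigenvalues by at most $d^{-1/2}\le1/12$, so they remain at least $1/4$. Since $\mathbf L=\mathbf D_k\mathbf U_k\mathbf C$ for some matrix $\mathbf C$, both $\|\mathbf L_I\mathbf w\|$ and $\|\mathbf L_J\mathbf w\|$ lie between $\|\mathbf C\mathbf w\|/2$ and $\|\mathbf C\mathbf w\|$. Therefore, for all $\mathbf w$,
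$$\|\mathbf L_I\mathbf w\|\le2\|\mathbf L_J\mathbf w\|,\qquad \|\mathbf L_J\mathbf w\|\le2\|\mathbf L_I\mathbf w\|.\tag{5.5}$$

*Step 2: the matrix $\mathbf H$ is close to one of rank at most $r$.* Let $\mathbf Q$ project onto the row space of $\mathbf L$, and put $\mathbf F=\mathbf L+\mathbf E\mathbf Q$. Then $\operatorname{rank}\mathbf F\le r$, and
$$\mathbf H=\mathbf F_I\mathbf F_J^\top+\mathbf E_I(\mathbf I-\mathbf Q)\mathbf E_J^\top.$$
Condition on the split. By Lemma 1, except with probability $2e^{-t}$,
$$\|\mathbf E\mathbf Q\|\le\zeta,\qquad \|\mathbf E_J\|\le C_0\sigma\sqrt{2d^{m-1}}.$$
Let $\mathbf Q'$ project onto the column space of $(\mathbf I-\mathbf Q)\mathbf E_J^\top$. It has rank at most $d$ and is independent of $\mathbf E_I$. So Lemma 1 gives $\|\mathbf E_I\mathbf Q'\|\le\zeta$, except with probability $e^{-t}$. On these events,
$$\|\mathbf H-\mathbf F_I\mathbf F_J^\top\|\le\|\mathbf E_I\mathbf Q'\|\,\|\mathbf E_J\|\le\tau.\tag{5.6}$$
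Thus $\mathbf H$ has at most $r$ singular values above $\tau$, which proves the rank bound.

*Step 3: the discarded directions carry little signal.* Let $\mathbf x\in\mathbb R^I$ be a unit vector with $\mathbf P_I\mathbf x=0$, and put $\mathbf w=\mathbf F_I^\top\mathbf x$. Since $\|\mathbf H^\top\mathbf x\|\le\tau$, inequality (5.6) gives $\|\mathbf F_J\mathbf w\|\le2\tau$. Using (5.5) and $\|\mathbf F-\mathbf L\|\le\zeta$, we obtain
$$\|\mathbf w\|^2=\mathbf x^\top\mathbf F_I\mathbf w\le\|\mathbf L_I\mathbf w\|+\zeta\|\mathbf w\|\le2\|\mathbf L_J\mathbf w\|+\zeta\|\mathbf w\|\le4\tau+3\zeta\|\mathbf w\|.$$
Hence $\|\mathbf w\|\le2\sqrt\tau+3\zeta$, and so $\|\mathbf L_I^\top\mathbf x\|\le2\sqrt\tau+4\zeta$.

The same argument applies with $I$ and $J$ exchanged. Stacking the two blocks gives
$$\|(\mathbf I-\mathbf P_k)\mathbf L\|\le\sqrt2\,(2\sqrt\tau+4\zeta)\le\delta.\qquad∎$$

*Proof of Theorem 2.* Work on the event in (5.1) and on the events of Lemma 4 for all $k$. Then $\rho\le2r\le2\sqrt d$. The spectral norm of a tensor is at most that of its unfolding, so (5.3) gives
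$$\|\mathbf S-\mathbf B\|\le\zeta+m\delta\le\eta.$$

We now bound the three terms of (5.4) in the Frobenius norm.

- By Lemma 4, the first is at most $\delta\|\mathbf a_k\|$.
- The second lies in a tensor product of $m-1$ spaces of dimension at most $\rho$. In orthonormal bases of these spaces it has at most $\rho^{m-2}$ fibers along one mode. Each fiber has norm at most $\|\mathbf N\|\|\mathbf a_k\|$, so the term is at most $\rho^{(m-2)/2}\zeta\|\mathbf a_k\|$.
- For the third, condition on $\mathbf X$ and the split. View $\mathbf Z_k$ as a vector, and apply Lemma 1 with $q=1$ and the projector $\bigotimes_{j\ne k}\mathbf P_j$. The term is at most $\xi$, except with probability $e^{-t}$.

Thus (5.2) holds. Since $\eta\le C\sigma d^{m/4}$ and $\xi\le C\sigma\sqrt{r^{m-1}+t}$, Lemma 3 completes the proof. ∎

### 5.4 Proof of Theorem 3

*Part (a).* If $\sqrt d\,\alpha^m>\sqrt{\log d}$, use $\hat{\mathbf A}=\mathbf Y$. Its error is at most $C\sigma\sqrt{\log d}$ with the required probability.

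Otherwise $\alpha\le1/2$. Apply Theorem 1 at every entry with $t=(m+2)\log d$, and take a union bound. Since $r\le\alpha^2d$, the error is at most $C\sigma(\sqrt d\,\alpha^m+\alpha^{m-1}\sqrt{\log d})$.

*Part (b).* Take $\sigma=1$. Let $\mathbf A_0$ be fixed, and let $\mathbf A,\mathbf A'$ be independent draws from a prior. Suppose that $\|\mathbf A-\mathbf A_0\|_\infty\ge2s$ always, and that
$$\mathbb E\exp\langle\mathbf A-\mathbf A_0,\mathbf A'-\mathbf A_0\rangle\le5/4.\tag{5.7}$$
The left side equals one plus the $\chi^2$ divergence of the Gaussian mixture from the law under $\mathbf A_0$. Their total variation distance is therefore at most $1/4$.

Consider the test that rejects $\mathbf A_0$ when $\|\hat{\mathbf A}-\mathbf A_0\|_\infty\ge s$. Its two error probabilities sum to at least $3/4$. So the estimation error is at least $s$ with probability at least $3/8$, either at $\mathbf A_0$ or at some point of the prior. We construct one prior for each term of $\psi$.

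*A hidden component.* Let $\mathbf A_0=0$ and $n=\lfloor d/2\rfloor$. Choose $p$ uniformly among the first $n$ coordinates. Let $\mathbf s_1,\dots,\mathbf s_m$ be independent random sign vectors on the last $n$ coordinates. Set
$$\mathbf u_k=\alpha\mathbf e_p+\sqrt{(1-\alpha^2)/n}\;\mathbf s_k,\qquad \mathbf A=\lambda\,\mathbf u_1\otimes\cdots\otimes\mathbf u_m,$$
where $\lambda=c\min\{\sqrt d,\alpha^{-m}\sqrt{\log d}\}$. Since $n^{-1/2}\le2/\sqrt d\le\alpha$, this tensor belongs to $\mathcal A(\alpha)$. Its entry at $(p,\dots,p)$ equals $c\min\{\sqrt d\,\alpha^m,\sqrt{\log d}\}$.

Put $\omega_k=\langle\mathbf s_k,\mathbf s_k'\rangle/n$. These variables are independent, lie in $[-1,1]$, and satisfy
$$\mathbb Ee^{u\omega_k^2}\le(1-2u/n)^{-1/2}\qquad(0\le u<n/2).$$
If $p\ne p'$, then $\langle\mathbf A,\mathbf A'\rangle\le\lambda^2(\omega_1^2+\omega_2^2)/2$. If $p=p'$, the arithmetic-geometric mean inequality gives
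$$\langle\mathbf A,\mathbf A'\rangle\le\lambda^2\prod_k(\alpha^2+|\omega_k|)\le2^{m-1}\lambda^2\Big(\alpha^{2m}+\frac1m\sum_k\omega_k^2\Big).$$
The left side of (5.7) is therefore at most
$$\Big(1-\frac{\lambda^2}n\Big)^{-1}+\frac{d^{\,2^{m-1}c^2}}{n}\Big(1-\frac{2^m\lambda^2}{mn}\Big)^{-m/2}.$$
This is at most $5/4$ when $c$ is small and $d$ is large.

*A perturbed slice.* Let $\mathbf u=d^{-1/2}\mathbf 1$. Let $\mathbf v$ be the unit vector with first entry $\alpha$ and all other entries equal and nonnegative, so that $\|\mathbf v\|_\infty=\alpha$. Put $h=\sqrt{(\log d)/2}$ and $\Lambda=h\sqrt d$. With $p$ uniform on $[d]$, set
$$\mathbf A_0=\Lambda\mathbf u\otimes\mathbf v^{\otimes(m-1)},\qquad \mathbf A=(\Lambda\mathbf u+h\mathbf e_p)\otimes\mathbf v^{\otimes(m-1)}.$$
After normalization, the first factors have sup-norm at most $2/\sqrt d$. Hence all these tensors belong to $\mathcal A(\alpha)$. Moreover $\|\mathbf A-\mathbf A_0\|_\infty=h\alpha^{m-1}$, and the left side of (5.7) is at most $1+e^{h^2}/d\le5/4$.

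The larger of the two resulting lower bounds is at least a constant multiple of $\psi(\alpha)$. ∎

### 5.5 Proof of Theorem 4

*Part (a).* Apply Theorem 2 at every entry and take a union bound. We have $r\le\alpha^2d\le\sqrt d$, so
$$r^{(m-1)/2}\le\alpha\sqrt d\cdot d^{(m-2)/4}=\alpha d^{m/4}.$$
Since $m\ge3$ and $\alpha\ge d^{-1/2}$, we also have $\sqrt t\le Cd^{1/4}\le C\alpha d^{m/4}$. Both terms in Theorem 2 are therefore at most $C\sigma d^{m/4}\alpha^m$.

*Part (b).* Take $\sigma=1$, and suppose that such an estimator exists. Choose $\theta\in(0,1/2)$ with $m\theta<\varepsilon$ and $2a+\theta<1$. We construct a test that contradicts HPC for the clique size $\kappa=\lfloor N^{1/2-\theta}\rfloor$.

*Step 1: a Gaussian tensor.* Put $d=\lfloor N/m\rfloor$, and fix $m$ disjoint sets of $d$ vertices. The hyperedges with one vertex in each set form a binary tensor of order $m$.

Under the alternative, let $K_k$ be the part of the clique in the $k$-th set. With probability tending to one,
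$$\kappa/(2m)\le|K_k|\le\kappa\quad\text{for all }k.$$

Let $\phi$ be the standard normal density, and let $\gamma=1/\log d$. Let $f_1$ be the density of $\mathcal N(\gamma,1)$ conditioned on $(-\infty,1/(2\gamma)]$. On this interval, $\phi(x-\gamma)\le e^{1/2}\phi(x)$. The conditioning event has probability $1-o(d^{-m})$. Hence $f_1\le2\phi$ for large $d$, and $f_0=2\phi-f_1$ is a density. Both can be sampled by rejection.

Replace each binary entry with value $j$ by an independent draw from $f_j$. A fair bit becomes exactly $\mathcal N(0,1)$. So under the null we obtain a standard Gaussian tensor $\mathbf Z$. Under the alternative we obtain, up to total variation $o(1)$,
$$\gamma\,\mathbf 1_{K_1}\otimes\cdots\otimes\mathbf 1_{K_m}+\mathbf Z.$$

*Step 2: lowering the leverage.* Set
$$b=\max\{0,\,2a-\tfrac12+2\theta\},\qquad L=\lceil d^b\rceil.$$
Our choice of $\theta$ gives $b<1/2+\theta$. Partition $[d]$ into blocks with sizes in $[L,2L)$. Let $\mathbf O$ be the block diagonal orthogonal matrix formed from the discrete cosine transforms of these blocks. Its entries are at most $\sqrt{2/L}$ in absolute value.

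Apply $\mathbf O$ to every mode. The law of the noise is unchanged, and the signal becomes
$$\mathbf A=\gamma\,\mathbf u_1\otimes\cdots\otimes\mathbf u_m,\qquad \mathbf u_k=\mathbf O\mathbf 1_{K_k}.$$

The probability that some block, in some mode, contains at least $R$ clique vertices is at most $md(2L\kappa/N)^R$. Since $L\kappa/N=O(d^{b-1/2-\theta})$, this tends to zero for a sufficiently large constant $R=R(a,\theta,m)$. Outside this event, and for large $d$,
$$\frac{\|\mathbf u_k\|_\infty}{\|\mathbf u_k\|}\le R\sqrt{\frac2{L|K_k|}}=O\big(d^{-(b+1/2-\theta)/2}\big)=O(d^{-a-\theta/2})\le\alpha.$$
Thus $\mathbf A\in\mathcal A(\alpha)$.

*Step 3: the test.* The vector $\mathbf u_k$ has squared norm $|K_k|$ and at most $2L|K_k|$ nonzero entries. Hence $\|\mathbf u_k\|_\infty\ge(2L)^{-1/2}$. Since $b/2\le(a-1/4)_++\theta$,
$$\|\mathbf A\|_\infty\ge\gamma(2L)^{-m/2}\ge\frac{c\,d^{-m\theta}}{\log d}\min\{1,d^{m/4}\alpha^m\}.$$
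Put $s=d^{-\varepsilon}\min\{1,d^{m/4}\alpha^m\}$. Because $m\theta<\varepsilon$, we have $\|\mathbf A\|_\infty>2s$ for large $d$.

Run the estimator on the transformed tensor, and declare that a clique is present when $\|\hat{\mathbf A}\|_\infty>s$. Under the null the signal is zero, so the test is correct with probability tending to one. Under the alternative, with probability tending to one, the signal is a rank one tensor in $\mathcal A(\alpha)$ with sup-norm above $2s$, and the test is again correct. The test runs in polynomial time, which contradicts HPC. ∎
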